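\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hausdim}{\dim_{\mathbb{H}}}
\newcommand{\fordim}{\dim_{\mathbb{F}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Salem Sets of Optimal Dimension Avoiding Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge2$, and let $Z\subset(\TT^d)^n$ be any set of Hausdorff dimension $\alpha<dn$. We construct a compact Salem set of dimension $\min(d,(dn-\alpha)/(n-1))$ in which no $n$ distinct points form an element of $Z$. This proves a conjecture of Denson, and weakens its hypothesis from Minkowski to Hausdorff dimension. The exponent is optimal for all $d$, $n$ and $\alpha$, even if the avoiding set need only have large Hausdorff dimension. It is also optimal for countable families of $C^1$ equations. Finally, we show that the largest Fourier dimension of a set avoiding all integer linear equations in $n$ variables is exactly $2d/n$.
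\end{abstract}
\maketitle

\section{Introduction}

Fourier decay of a measure is a form of pseudorandomness, and it tends to force configurations of points into the support of the measure. This paper determines how much decay is compatible with avoiding a configuration about which we know only the dimension. Fix $d\ge1$ and $n\ge2$. A set $E\subset\TT^d$ \emph{avoids} a pattern $Z\subset\TT^{dn}$ if $(x_1,\dots,x_n)\notin Z$ whenever $x_1,\dots,x_n\in E$ are distinct. For compact $E$, the \emph{Fourier dimension} $\fordim(E)$ is the supremum of those $s\in[0,d]$ for which $E$ carries a probability measure with $|\widehat\mu(\xi)|\lesssim|\xi|^{-s/2}$. It never exceeds the Hausdorff dimension $\hausdim(E)$, and $E$ is a \emph{Salem set} when the two agree; see \cite{Mattila}.

Suppose $Z$ is a countable union of compact sets of lower Minkowski dimension at most $\alpha$. Extending work of Fraser and Pramanik \cite{FP} on zero sets of differentiable functions, Denson, Pramanik and Zahl \cite{DPZ} found a set avoiding $Z$ with Hausdorff dimension
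\begin{equation}\label{beta0}
\beta_0=\min\left(\frac{dn-\alpha}{n-1},\,d\right).
\end{equation}
For Salem sets, Denson obtained this bound with $n-1$ replaced by $n$ in \cite{Thesis}, and by $n-1/2$ in \cite[Theorem 1.1]{Denson}. The latter paper conjectures that \eqref{beta0} itself is attainable. It confirms this for patterns with a partial translation symmetry. For smooth equations $x_n=f(x_1,\dots,x_{n-1})$ with $n\ge3$ and all $D_{x_i}f$ invertible, it reaches $d/(n-3/4)$, the conjectured value being $d/(n-1)$. We know of no later improvement of these bounds.

Our main result proves the conjecture, for a larger class of patterns. As in \cite{Denson}, let $\mathcal X_\beta$ be the complete metric space of pairs $(E,\mu)$, with $E$ compact and $\mu$ a probability measure on $E$ of Fourier dimension at least $\beta$ (see Section \ref{sec:space}).

\begin{theorem}\label{main}
Let $0\le\alpha<dn$, and let $Z\subset\TT^{dn}$ be any set with $\hausdim(Z)\le\alpha$. For every $0<\beta\le\beta_0$ there is a compact Salem set $E\subset\TT^d$ of dimension $\beta$ which avoids $Z$. If $Z$ is $\sigma$-compact, then the pairs $(E,\mu)$ for which $E$ has these properties are comeager in $\mathcal X_\beta$.
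\end{theorem}

The exponent cannot be raised. This is obvious for $\alpha\le d$, where $\beta_0=d$, and the next theorem covers all other cases. It shows that the theorem of \cite{DPZ} is sharp as well.

\begin{theorem}\label{sharp}
For every $d<\alpha<dn$ there is a compact set $Z\subset\TT^{dn}$, of Hausdorff and Minkowski dimension $\alpha$, such that every Borel set $E$ avoiding $Z$ satisfies $\hausdim(E)\le(dn-\alpha)/(n-1)$.
\end{theorem}

Nor does it help to assume that the pattern is made up of nondegenerate $C^1$ graphs. For $d=1$, the following shows that the bound $1/(n-1)$ of \cite[Theorem 1.1]{FP} is optimal.

\begin{theorem}\label{C1}
Let $n\ge3$. There is a $C^1$ map $f:\TT^{d(n-1)}\to\TT^d$, with every $D_{x_i}f$ everywhere invertible, such that each Borel set $E\subset\TT^d$ with $\hausdim(E)>d/(n-1)$ contains distinct points with
\[ x_n-f(x_1,\dots,x_{n-1})\in\QQ^d/\ZZ^d. \]
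\end{theorem}

For linear equations one can go further. K\"orner \cite{Korner} showed, for $d=1$, that the largest Fourier dimension of a set avoiding all integer linear equations in $n$ variables lies between $d/(n-1)$ and $2d/n$. Denson \cite{Denson} extended both bounds to all $d$ and left the gap open. We show that the upper bound is attained.

\begin{theorem}\label{linear}
Let $Y\subset\TT^d$ be countable and let $0<\beta\le2d/n$. For a comeager family of $(E,\mu)\in\mathcal X_\beta$, the set $E$ is Salem of dimension $\beta$, and $m_1x_1+\dots+m_nx_n\notin Y$ for all nonzero $m\in\ZZ^n$ and all distinct $x_1,\dots,x_n\in E$.
\end{theorem}

\noindent\textbf{Remarks on the Results and Their Proofs.}
\begin{enumerate}
\item[1.] As in \cite{DPZ,Denson}, we sample random points and delete a point from each forbidden tuple. The difficulty, identified in \cite{Denson}, is that the deleted points may be biased at some frequency. We remove the bias by dividing the mass of each surviving point by its probability of survival. This is the estimator of Horvitz and Thompson \cite{HT}; the case of a constant survival probability appears in the proof of \cite[Theorem 1.3]{Denson}. To make it work for arbitrary patterns, we sample more sparsely where the pattern is dense, and always delete the point of least degree. We also forbid outright those shorter tuples which have too many forbidden extensions, a device familiar from hypergraph containers \cite{BMS,ST}.

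\item[2.] The Baire category framework is that of \cite{Korner,Denson}. Theorems \ref{sharp} and \ref{C1} use martingales of the kind studied by Shmerkin and Suomala \cite{SS}, which we control simultaneously against all products of Frostman measures. Theorem \ref{linear} rests on Kaufman's measures on fractions with prime denominators \cite{Kaufman}. The idea of carrying these to higher dimensions with a number field is due to Fraser and Hambrook \cite{FH}.

\item[3.] Theorem \ref{linear} also shows that the threshold $2/n$ found by Liang and Pramanik \cite{LP} for translation invariant equations is sharp.

\item[4.] Optimality refers to classes of patterns, and an individual pattern may be avoided by larger Salem sets \cite{Shmerkin,LP}. We do not decide whether the map in Theorem \ref{C1} can be taken to be $C^\infty$.
\end{enumerate}

\section{Notation}

\begin{itemize}
\item We use the maximum norm $|\cdot|$ on $\RR^k$ and the metric it induces on $\TT^k=\RR^k/\ZZ^k$. We write $B(x,t)$ for the closed ball, $N(A,t)$ for the closed $t$-neighborhood of a set $A$, and $|A|$ for its Lebesgue measure. Dyadic cubes of \emph{generation} $k$ are half open and have sidelength $2^{-k}$. A subset of $(\TT^d)^n$ is \emph{symmetric} if it is invariant under permutations of the $n$ coordinates.

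\item Measures are finite, Borel, and positive unless called signed. We identify a density with its measure, and write $\nu^k$ for the $k$-fold product of $\nu$. For $0\le s\le d$ and a signed measure $\mu$ on $\TT^d$, put
\[ \|\mu\|_{(s)}=\sup_{\xi\in\ZZ^d}(1+|\xi|)^{s/2}|\widehat\mu(\xi)|. \]

\item Fix an even smooth probability density $\phi$ supported in $[-1,1]^d$. For $r<1/2$, we regard $\phi_r(x)=r^{-d}\phi(x/r)$ as a function on $\TT^d$. Then $|\widehat{\phi_r}(\xi)|\lesssim_T(1+r|\xi|)^{-T}$ for all $T>0$.

\item \emph{Burkholder's inequality} \cite[Theorem 21.1]{Burkholder} says that for $p\ge2$, real martingale differences $V_i$ with respect to a filtration $\{\mathcal F_i\}$ satisfy
\begin{equation}\label{burk}
\EE\Big|\sum_iV_i\Big|^p\lesssim_p\EE\Big[\Big(\sum_i\EE(V_i^2\mid\mathcal F_{i-1})\Big)^{p/2}\Big]+\sum_i\EE|V_i|^p.
\end{equation}

\item If $Y$ is a finite sum of independent random variables with values in $[0,b]$, its variance is at most $b\,\EE Y$. So for $0<\varepsilon\le1$, \emph{Bernstein's inequality} gives
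\begin{equation}\label{bern}
\PP\big(|Y-\EE Y|>\varepsilon(1+\EE Y)\big)\le2\exp\big(-\varepsilon^2/(3b)\big).
\end{equation}
\end{itemize}

\section{Applications of the Main Theorem}

\subsection{Arithmetic Patterns}

Theorem \ref{main} lets linear forms avoid any set of small Hausdorff dimension.

\begin{corollary}
If $Y\subset\TT^d$ and $\hausdim(Y)\le s<d$, there is a compact Salem set $E$ of dimension $(d-s)/(n-1)$ such that $\sum m_ix_i\notin Y$ for all nonzero $m\in\ZZ^n$ and all distinct $x_1,\dots,x_n\in E$.
\end{corollary}
\begin{proof}
If, say, $m_n\ne0$, then $x\mapsto(x_1,\dots,x_{n-1},\sum m_ix_i)$ is a local diffeomorphism. The preimage of $\TT^{d(n-1)}\times Y$ therefore has Hausdorff dimension at most $d(n-1)+s$. Apply Theorem \ref{main} to the union of these sets over $m$.
\end{proof}

For example, there is a compact Salem set in $\TT$ of dimension one in which no difference is a Liouville number. The Liouville numbers are comeager, so they cannot be covered by countably many compact null sets, and the theorems of \cite{DPZ,Denson} do not apply to them.

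\subsection{Nonlinear Equations and Isosceles Triangles}

A locally Lipschitz graph over an open subset of $\TT^{d(n-1)}$ is $\sigma$-compact and has dimension $d(n-1)$. Theorem \ref{main} thus improves \cite[Theorem 1.2]{Denson} as follows, with no nondegeneracy assumption.

\begin{corollary}
Let $V\subset\TT^{d(n-1)}$ be open, let $f:V\to\TT^d$ be locally Lipschitz, and let $0<\beta\le d/(n-1)$. For a comeager family of $(E,\mu)\in\mathcal X_\beta$, the set $E$ is Salem of dimension $\beta$ and contains no solution of $x_n=f(x_1,\dots,x_{n-1})$ in distinct points.
\end{corollary}

The next result was known for smooth curves, with $4/9$ in place of $1/2$ \cite{Denson}.

\begin{corollary}
If $\gamma:[0,1]\to\RR^k$ is $C^1$ and $\gamma'$ never vanishes, there is a compact Salem set $E\subset(0,1)$ of dimension $1/2$ such that $\gamma(E)$ spans no isosceles triangle.
\end{corollary}
\begin{proof}
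Choose an open interval $I\subset(0,1)$ with $\gamma'(s)\cdot\gamma'(t)>0$ for all $s,t\in I$. On $I^3$, the $t_1$-derivative of $\|\gamma(t_1)-\gamma(t_2)\|_2^2-\|\gamma(t_2)-\gamma(t_3)\|_2^2$ is $2\int_{t_2}^{t_1}\gamma'(s)\cdot\gamma'(t_1)\,ds$, which is nonzero for $t_1\ne t_2$. The zeros with distinct coordinates thus form a $C^1$ surface. Apply Theorem \ref{main} with $d=1$, $n=3$ and $\alpha=2$. We can take $E\subset I$, since this condition defines a nonempty open subset of $\mathcal X_{1/2}$.
\end{proof}

\section{A Metric Space of Sets with Fourier Decay}\label{sec:space}

For $0<\beta\le d$, the space $\mathcal X_\beta$ consists of the pairs $(E,\mu)$ where $E\subset\TT^d$ is compact, $\mu$ is a probability measure on $E$, and $\|\mu\|_{(\lambda)}<\infty$ for all $\lambda<\beta$. Its topology is given by the Hausdorff metric on the sets and by these norms on the measures. It is completely metrizable \cite[Section 4]{Denson}. We need two routine lemmas, which are variants of lemmas in \cite{Denson} and are proved in the appendix.

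\begin{lemma}\label{basic}
Let $0\le s\le d$.
\begin{enumerate}
\item[(1)] If $\chi\in C^\infty(\TT^d)$, then $\|\chi\mu\|_{(s)}\lesssim_\chi\|\mu\|_{(s)}$ for all signed measures $\mu$.
\item[(2)] For measures $\mu,\mu'$ and $0<t\le1/8$,
\[ \mu'(B(y,2t))\ge\mu(B(y,t))-3^d\|\mu-\mu'\|_{(0)}. \]
\item[(3)] If a signed measure $e$ has total variation at most $4$, and $|\widehat e(\xi)|\le\delta r^{s/2}$ for $|\xi|\le r^{-2}$, then $\|e*\phi_r\|_{(s)}\lesssim_d\delta+r$.
\end{enumerate}
\end{lemma}

Call a family $\mathcal A$ of compact sets \emph{stable} if for each $E\in\mathcal A$ there is $t>0$ such that every compact subset of $N(E,t)$ belongs to $\mathcal A$.

\begin{lemma}\label{criterion}
Let $\mathcal A$ be stable. Suppose that for every smooth probability density $\mu_0$, every $0\le\lambda<\beta$ and every $\delta>0$, there is a probability measure $\mu$ with $\supp\mu\in\mathcal A$ and
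\begin{equation}\label{approx}
\supp\mu\subset N(\supp\mu_0,\delta),\qquad\|\mu-\mu_0\|_{(\lambda)}\le\delta.
\end{equation}
Then $\{(E,\mu)\in\mathcal X_\beta:E\in\mathcal A\}$ is open and dense.
\end{lemma}

\section{Weighted Random Avoiding Sets}

The following lemma is the core of the paper. It replaces a measure by one with at most $M$ atoms which avoids a given pattern, with errors of the same order as for $M$ independent samples.

\begin{lemma}\label{sampling}
Let $\nu$ be a measure on $\TT^d$ of mass at most $2$, let $M\ge1$ be an integer, and let $W\subset\TT^{dn}$ be a symmetric Borel set with $\nu^n(W)\le M^{1-n}$. There is a random measure $\eta$ with the following properties.
\begin{enumerate}
\item[(1)] The support of $\eta$ lies in $\supp\nu$, has at most $M$ points, and avoids $W$.
\item[(2)] If $\Phi:\TT^{dn}\to[0,\infty]$ is Borel and vanishes on tuples with a repeated coordinate, then $\EE\int\Phi\,d\eta^n\le2^n\int\Phi\,d\nu^n$.
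\item[(3)] For every bounded Borel function $g$ and every integer $p\ge2$,
\[ \Big\|\int g\,d\eta-\int g\,d\nu\Big\|_{L^p}\lesssim_{n,p}M^{-1/2}\sup|g|. \]
\end{enumerate}
\end{lemma}
\begin{proof}
For $1\le k\le n$, define the \emph{degree} of a $k$-tuple $x\in\TT^{dk}$ by
\[ D(x)=M^{n-k}\,\nu^{n-k}\{y:(x,y)\in W\}, \]
so that $D=\mathbf 1_W$ on $n$-tuples. Call a tuple \emph{heavy} if its length is at least two and its degree is at least one. For $2\le k\le n$, let $H_k$ be the set of heavy $k$-tuples with no heavy proper subtuple. These sets are symmetric and Borel, and every element of $W$ has a subtuple in one of them. For a $j$-tuple $x$ with $j\le k$, we claim that
\begin{equation}\label{codegree}
M^{k-j}\,\nu^{k-j}\{y:(x,y)\in H_k\}\le\begin{cases}D(x)&:j=1,\\1&:j\ge2.\end{cases}
\end{equation}
This is trivial for $j=k$. For $j<k$, the left side is at most $M^{k-j}\int D(x,y)\,d\nu^{k-j}(y)=D(x)$, and it vanishes if $x$ is heavy. This proves the claim.

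On $\TT^d$, put $u=2+2nD$ and $U=\{x\in\supp\nu:u(x)\le M^{1/2}\}$. Since $\int D\,d\nu=M^{n-1}\nu^n(W)\le1$,
\begin{equation}\label{ubound}
\int u\,d\nu\le4+2n,\qquad\nu(\TT^d\setminus U)\le(4+2n)M^{-1/2}.
\end{equation}
The measure $\rho=u^{-1}\mathbf 1_U\nu$ has mass at most one. Let $X_1,\dots,X_M$ be independent, each distributed according to $\rho$ on $U$, and equal to a dummy symbol $*$ with the remaining probability. Set $u(*)=0$.

Call $J\subset\{1,\dots,M\}$ an \emph{edge} if $2\le\#J\le n$ and $(X_j)_{j\in J}\in H_{\#J}$; in particular none of these $X_j$ is $*$. An index $i$ is \emph{deleted} if it lies in an edge $J$ with $u(X_i)=\min_{j\in J}u(X_j)$. For $x\in U$, let $q(x)$ be the probability that $i$ is not deleted when $X_i$ is set equal to $x$. This does not depend on $i$. On the set $\{u\ge u(x)\}$ we have $\rho\le\nu/u(x)$, so a union bound and \eqref{codegree} give
\[ 1-q(x)\le\sum_{k=2}^n\frac{D(x)}{u(x)^{k-1}}\le\frac12. \]
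Define
\[ \eta=\frac1M\sum_i\frac{u(X_i)}{q(X_i)}\,\delta_{X_i}, \]
where the sum runs over the undeleted indices with $X_i\ne*$.

If $n$ distinct points of $\supp\eta$ formed an element of $W$, some edge would consist of undeleted indices. But every edge contains a deleted index, so (1) holds. For (2), expand $\int\Phi\,d\eta^n$ as a sum over $n$-tuples of indices. Only tuples of distinct indices contribute. Since $q\ge1/2$ and $u\rho\le\nu$, each contributes at most $(2/M)^n\int\Phi\,d\nu^n$ in expectation.

For (3) we may assume that $g$ is real and $|g|\le1$. By the definition of $q$,
\[ \EE\int g\,d\eta=\int gu\,d\rho=\int_Ug\,d\nu, \]
which is within $O(M^{-1/2})$ of $\int g\,d\nu$ by \eqref{ubound}. Lemma \ref{concentration} below completes the proof.
\end{proof}

One sample point can cause many deletions, so a bounded differences inequality is not available. Instead we show that the influence of a point $x$ is $O(u(x)/M)$ in every moment. The moment computation is of the type used for subgraph counts in \cite{JOR}.

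\begin{lemma}\label{concentration}
In the setting above, let $F=\int g\,d\eta$, with $g$ real and $|g|\le1$. Then $\|F-\EE F\|_{L^p}\lesssim_{n,p}M^{-1/2}$ for each integer $p\ge2$.
\end{lemma}
\begin{proof}
Put $Y_J=\min_{j\in J}u(X_j)$ if $J$ is an edge, and $Y_J=0$ otherwise. Let $T_i=\sum_{J\ni i}Y_J$. Let $F^{(i)}$ be the value of $F$ when $X_i$ is replaced by $*$, the function $q$ being kept fixed, and put $\Delta_i=F-F^{(i)}$. The replacement destroys the edges containing $i$ and affects no others. It can therefore change only the term of $i$ and the terms of indices minimizing $u$ on such an edge. Hence
\begin{equation}\label{influence}
|\Delta_i|\le(2/M)\big(u(X_i)+nT_i\big).
\end{equation}

We claim that for any set of indices $K\ni i$ with $\#K\le np$,
\begin{equation}\label{condT}
\EE\big(T_i\mid(X_j)_{j\in K}\big)\le n2^{np}\,u(X_i).
\end{equation}
Sort the sets $J\ni i$ by $k=\#J$ and $L=J\cap K$. There are at most $n2^{np}$ classes, each with at most $M^{k-\#L}$ members. If $\#L\ge2$, we bound $Y_J$ on edges by $u(X_i)$. Then $\rho\le\nu$ and \eqref{codegree} show that the class contributes at most $u(X_i)$. If $L=\{i\}$, we instead bound $Y_J$ on edges by $u(X_j)$, for one $j\in J\setminus\{i\}$. Since $u\rho\le\nu$, \eqref{codegree} shows that the class contributes at most $D(X_i)\le u(X_i)$. This proves \eqref{condT}.

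For $m<p$, write $T_i^{m+1}=\sum Y_{J_1}\cdots Y_{J_m}T_i$, and apply \eqref{condT} to each term with $K=\{i\}\cup J_1\cup\dots\cup J_m$. By induction, $\EE(T_i^p\mid X_i)\lesssim u(X_i)^p$. Write $\Delta_i(x)$ for $\Delta_i$ with $X_i$ set equal to $x$. Then $\Delta_i(*)=0$, and \eqref{influence} gives
\begin{equation}\label{Deltap}
\|\Delta_i(x)\|_{L^p}\lesssim u(x)/M\qquad(x\in U).
\end{equation}

Let $\mathcal F_i$ be generated by $X_1,\dots,X_i$, and let $V_i=\EE(F\mid\mathcal F_i)-\EE(F\mid\mathcal F_{i-1})$. Since $F^{(i)}$ does not depend on $X_i$, we have $V_i=\EE(\Delta_i\mid\mathcal F_i)-\EE(\Delta_i\mid\mathcal F_{i-1})$. By \eqref{Deltap}, \eqref{ubound}, and the bound $u\le M^{1/2}$ on $U$,
\[ \EE|V_i|^p\lesssim M^{-p}\int_Uu^{p-1}\,d\nu\lesssim M^{-p/2-1}. \]
Moreover $\EE(V_i^2\mid\mathcal F_{i-1})\le\EE\big(\int\Delta_i(x)^2\,d\rho(x)\mid\mathcal F_{i-1}\big)$. By the inequalities of Jensen and Minkowski,
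\[ \big\|\EE(V_i^2\mid\mathcal F_{i-1})\big\|_{L^{p/2}}\le\int\|\Delta_i(x)\|_{L^p}^2\,d\rho(x)\lesssim M^{-2}\int u\,d\nu\lesssim M^{-2}. \]
Summing over $i$, both terms on the right of \eqref{burk} are $O(M^{-p/2})$.
\end{proof}

\section{Avoiding Rough Patterns at Every Scale}

We deduce Theorem \ref{main} from the following statement.

\begin{lemma}\label{multiscale}
Let $Z$ and $\beta$ be as in Theorem \ref{main}. For every smooth probability density $\mu_0$, every $0\le\lambda<\beta$ and every $\delta>0$, there is a probability measure $\mu$ satisfying \eqref{approx} whose support is a Salem set of dimension $\beta$ avoiding $Z$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The existence statement is immediate. If $Z$ is $\sigma$-compact, its points with distinct coordinates form a union of compact sets $Z_1,Z_2,\dots$. Let $\mathcal A_j$ consist of the compact sets $E$ with $E^n\cap Z_j=\emptyset$ which have a finite cover by open balls whose radii satisfy $\sum t_i^{\beta+1/j}<1/j$. This family is stable and contains the supports produced by Lemma \ref{multiscale}. By Lemma \ref{criterion}, $E\in\bigcap_j\mathcal A_j$ for a comeager family of $(E,\mu)\in\mathcal X_\beta$. Any such $E$ avoids $Z$, and $\beta\le\fordim(E)\le\hausdim(E)\le\beta$.
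\end{proof}

Two issues arise in the proof of Lemma \ref{multiscale}. First, an efficient cover of $Z$ may involve all scales. So we apply Lemma \ref{sampling} along a slowly decreasing sequence of scales, and use its property (2) to keep the mass of the finer parts of the cover small. Second, at the endpoint $\beta=\beta_0$ every cover loses a small power of the scale. We recover this loss by sampling slightly more sparsely away from a single point $y$. The full Fourier dimension is then seen in shrinking neighborhoods of $y$.

\begin{proof}[Proof of Lemma \ref{multiscale}]
Put $\sigma=(n-1)\beta$, so that $\hausdim(Z)\le dn-\sigma$. For $k\ge3$, set
\[ r_k=2^{-k^2},\qquad M_k=\lfloor r_k^{-\beta}\rfloor,\qquad\varphi_k=\phi_{r_k},\qquad\omega_k=\varphi_k*\varphi_{k+1}*\cdots. \]
Since $\sum_{j\ge k}r_j\le2r_k$, the measure $\omega_k$ is a smooth probability density supported in $B(0,2r_k)$. Let $P_k$ denote convolution on $\TT^{dn}$ with $\varphi_k(x_1)\cdots\varphi_k(x_n)$. Finally, let $\theta=\min(1,(\beta-\lambda)/6)$ and $A=2^{n+2}$.

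\medskip\noindent\emph{Step 1: Covering the pattern.}
For $m\ge3$, let $Z(m)$ be the set of $z\in Z$ with $|z_i-z_j|\ge2/m$ for all $i\ne j$. Let $\gamma_m=dn-\sigma+\theta/(2m)$, and let $k_m>m$ be an integer to be chosen. Since $\gamma_m>\hausdim(Z)$, we can cover $Z(m)$ by balls $B(z,t)$ with $z\in Z(m)$, $0<t\le r_{k_m}$ and $\sum t^{\gamma_m}\le1$.

Let $W_{m,k}$ be the smallest symmetric set containing $B(z,3r_k)$ for every ball $B(z,t)$ of this cover with $r_{k+1}<t\le r_k$. There are at most $r_{k+1}^{-\gamma_m}$ such balls, and none if $k<k_m$. Thus the functions
\[ h_{m,k}=r_k^{\theta/m-\sigma}\,\mathbf 1_{W_{m,k}} \]
satisfy $\int h_{m,k}\,dx\le C^kr_k^{\theta/(2m)}$, with $C$ depending only on $d$ and $n$. We can therefore fix $k_m$ so large that
\begin{equation}\label{newclass}
(2\|\varphi_m\|_\infty)^n\sum_kA^k\int h_{m,k}\,dx\le1/2.
\end{equation}
As $10r_m\le1/m$, we also have
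\begin{equation}\label{separated}
|x_i-x_j|\ge1/m\quad\text{for all }x\in N(W_{m,k},2r_m)\text{ and }i\ne j.
\end{equation}

\medskip\noindent\emph{Step 2: The iteration.}
Let $K$ be a large integer; no implicit constant will depend on it. For $k\ge K$, define
\[ \Psi_k=\sum_{m=K}^k\ \sum_{j>k}A^{j-k-1}P_{k+1}\cdots P_{j-1}h_{m,j}, \]
where an empty product of operators is the identity. Starting from $\eta_K=\mu_0$, we construct measures $\eta_k$ of mass at most $2$ and points $y_k\in\TT^d$. Write
\[ S_k=\supp\eta_k,\qquad\mu_k=\eta_k*\varphi_k,\qquad\tilde\mu_k=\eta_k*\omega_k. \]
For $k>K$, let $e_k=\eta_k-\mu_{k-1}$, and let $e_{k,l}$ be the restriction of $e_k$ to $B(y_{k-1},1/l)$. Note that $e_{k,1}=e_k$. We require (a) and (b) below for $k\ge K$, and (c) and (d) for $k>K$.
\begin{enumerate}
\item[(a)] $\int\Psi_k\,d\mu_k^n\le1$.
\item[(b)] $\tilde\mu_k(B(y_k,2^{-k}))\ge8^{-dk}$, and $|y_k-y_{k-1}|\le2^{2-k}$ if $k>K$.
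\item[(c)] $S_k\subset N(S_{k-1},r_{k-1})$, $\#S_k\le M_k$, and $S_k$ avoids $W_{m,k}$ for all $m\ge K$.
\item[(d)] $|\widehat{e_{k,l}}(\xi)|\le r_k^{\beta/2-\theta/l-\varepsilon_k}$ for all integers $1\le l\le k$ and all $|\xi|\le r_k^{-2}$.
\end{enumerate}
Here $\varepsilon_k\to0$ is a sequence, chosen below, which depends only on $d$ and $n$. For $k=K$, (a) follows from \eqref{newclass}, and $y_K$ exists by the pigeonhole principle.

Suppose stage $k-1$ is complete. Put
\[ a(x)=r_k^{\theta|x-y_{k-1}|},\qquad\nu=a\mu_{k-1},\qquad W=\bigcup_{K\le m<k}W_{m,k}, \]
and recall that $W_{m,k}$ is empty for $m\ge k$. By \eqref{separated} and the triangle inequality, $a(x_1)\cdots a(x_n)\le r_k^{\theta/m}$ on $W_{m,k}$. Hence
\[ \nu^n(W)\le r_k^\sigma\sum_{K\le m<k}\int h_{m,k}\,d\mu_{k-1}^n\le r_k^\sigma\int\Psi_{k-1}\,d\mu_{k-1}^n\le r_k^\sigma\le M_k^{1-n}. \]
Let $\eta$ be the random measure given by Lemma \ref{sampling} with $M=M_k$, and put $\eta_k=a^{-1}\eta$. Then (c) always holds.

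Let $\Psi_k'$ be the part of $\Psi_k$ with $m<k$, and let $\Phi=AP_k\Psi_k'$. Then $\Phi\le\Psi_{k-1}$, and $\Phi$ vanishes on tuples with a repeated coordinate by \eqref{separated}. Lemma \ref{sampling}(2), applied to $\Phi(x)/(a(x_1)\cdots a(x_n))$, gives $\EE\int\Phi\,d\eta_k^n\le2^n$. So with probability at least $1/2$,
\begin{equation}\label{oldclass}
\int\Psi_k'\,d\mu_k^n=A^{-1}\int\Phi\,d\eta_k^n\le1/2.
\end{equation}

Next, $\widehat{e_{k,l}}(\xi)=\int g\,d(\eta-\nu)$, where $g(x)=a(x)^{-1}\mathbf 1_{B(y_{k-1},1/l)}(x)e^{-2\pi i\xi\cdot x}$ satisfies $|g|\le r_k^{-\theta/l}$. Fix $\varepsilon>0$ and an integer $p>2+2d/\varepsilon$. By Lemma \ref{sampling}(3), Markov's inequality and a union bound, (d) with $\varepsilon$ in place of $\varepsilon_k$ fails with probability $O_{d,n,p}(kr_k^{p\varepsilon-2d})$. This is at most $1/4$ once $k$ is large in terms of $d,n,\varepsilon$. So if $\varepsilon_k\to0$ slowly enough and $K$ is large, (d) holds with probability at least $3/4$. Fix an outcome satisfying both (d) and \eqref{oldclass}.

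We may assume that $\varepsilon_j\le\theta$ for all $j\ge K$. Then (d) with $l=1$ gives $|\widehat{e_k}(\xi)|\le r_k^{\lambda/2+\theta}$ for $|\xi|\le r_k^{-2}$. Taking $\xi=0$ here and at the earlier stages, we see that $\eta_k$ has mass at most $1+\sum_{j>K}r_j^\theta\le2$ for large $K$. The density of $\mu_k$ is thus at most $2\|\varphi_k\|_\infty$, and (a) follows from \eqref{oldclass} and \eqref{newclass}. Also $\tilde\mu_k-\tilde\mu_{k-1}=e_k*\omega_k$ and $|\widehat{\omega_k}|\le|\widehat{\varphi_k}|$, so Lemma \ref{basic}(3) yields
\begin{equation}\label{increment}
\|\tilde\mu_k-\tilde\mu_{k-1}\|_{(\lambda)}\lesssim r_k^\theta.
\end{equation}
By Lemma \ref{basic}(2), if $K$ is large, then
\[ \tilde\mu_k(B(y_{k-1},2^{2-k}))\ge8^{-d(k-1)}-O(r_k^\theta)\ge\tfrac12\,8^{-d(k-1)}. \]
This ball is a union of $4^d$ balls of radius $2^{-k}$. Taking $y_k$ to be the center of the heaviest one gives (b), and completes stage $k$.

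\medskip\noindent\emph{Step 3: The limit.}
By \eqref{increment}, $\tilde\mu_k$ converges weakly to a measure $\mu$, and
\begin{equation}\label{tail}
\|\mu-\tilde\mu_k\|_{(\lambda)}\lesssim r_k^\theta\qquad(k\ge K).
\end{equation}
By (c), $\supp\tilde\mu_j\subset N(S_k,\sum_{i\ge k}r_i)$ for $j\ge k$. So $E=\supp\mu$ satisfies
\begin{equation}\label{support}
E\subset N(S_k,2r_k)\qquad(k\ge K).
\end{equation}
Since $\mu_0$ is smooth, $\tilde\mu_K=\mu_0*\omega_K$ tends to $\mu_0$ in $\|\cdot\|_{(\lambda)}$ as $K\to\infty$. The case $k=K$ of \eqref{tail} and \eqref{support} now shows that $\mu/\mu(\TT^d)$ satisfies \eqref{approx} when $K$ is large.

Suppose $x\in E^n\cap Z$ has distinct coordinates. Then $x\in Z(m)$ for some $m\ge K$. So $x$ lies in a ball $B(z,t)$ of the cover of $Z(m)$, with $r_{k+1}<t\le r_k$ for some $k>m$. By \eqref{support}, $S_k^n$ meets $B(z,3r_k)\subset W_{m,k}$. In view of \eqref{separated}, this contradicts (c). Hence $E$ avoids $Z$.

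\medskip\noindent\emph{Step 4: The dimension.}
From \eqref{support} and $\#S_k\le r_k^{-\beta}$ we get $\hausdim(E)\le\beta$. By (b), the points $y_k$ converge to some $y$. By (b), \eqref{tail} and Lemma \ref{basic}(2), we have $\mu(B(y_k,2^{1-k}))>0$ for large $k$. Thus $y\in E$.

Fix $0\le s<\beta$, put $\kappa=(\beta-s)/6$, and choose $l$ with $\theta/l\le\kappa$. Let $\chi\ge0$ be smooth and supported in $B(y,1/(2l))$, with $\chi(y)>0$. Choose $K'\ge\max(K,l)$ so that for $k>K'$ we have $\varepsilon_k\le\kappa$ and $N(\supp\chi,2r_k)\subset B(y_{k-1},1/l)$. For such $k$, $\chi\cdot(e_k*\omega_k)=\chi\cdot(e_{k,l}*\omega_k)$, and therefore
\[ \chi\mu=\chi\tilde\mu_{K'}+\sum_{k>K'}\chi\cdot(e_{k,l}*\omega_k). \]
The first term is smooth. By (d) and Lemma \ref{basic}, the $k$th term of the sum has $\|\cdot\|_{(s)}$ norm $O_\chi(r_k^\kappa+r_k)$. So $\chi\mu$ is a nonzero measure on $E$ with $\|\chi\mu\|_{(s)}<\infty$. Letting $s\to\beta$ gives $\fordim(E)\ge\beta$.
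\end{proof}

\section{Random Patterns Which Cannot Be Avoided}

We now prove Theorems \ref{sharp} and \ref{C1}; in the latter we take $\alpha=d(n-1)$. In this section $\sigma=dn-\alpha$, so that $\beta_0=\sigma/(n-1)<d$. Let $L_k=\lceil k^{3d+6}2^{k\beta_0}\rceil$. Then
\begin{equation}\label{Lk}
k^{3d}\,2^{k\sigma}L_k^{-n}\le k^{-6}L_k^{-1}.
\end{equation}

Call a measure on $\TT^d$ \emph{$k$-admissible} if its mass is at most one and each cube of generation $k$ has mass at most $1/L_k$. If $E$ is Borel and $\hausdim(E)>\beta_0$, Frostman's lemma gives a nonatomic probability measure, supported on a compact subset of $E$, which is $k$-admissible for all large $k$.

Call a measure \emph{$k$-elementary} if it equals $L_k^{-1}\sum_{x\in S}\delta_x$, where $\#S\le L_k$ and the points of $S$ lie in different cubes of generation $k$. A product $\tau_1\times\dots\times\tau_n$ is called $k$-admissible or $k$-elementary if all of its factors are.

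\begin{lemma}\label{convex}
Every $k$-admissible product is the expectation of a random $k$-elementary product.
\end{lemma}
\begin{proof}
Let $\tau_i$ be a factor. The vector $(L_k\tau_i(Q))_Q$, indexed by the cubes of generation $k$, lies in the polytope $\{v:0\le v_Q\le1,\ \sum v_Q\le L_k\}$. The vertices of this polytope have entries in $\{0,1\}$, so the vector is the mean of a random such vertex $v$. For each $Q$ with $v_Q=1$, pick a point with law $\tau_i|_Q/\tau_i(Q)$. This gives a random $k$-elementary measure with mean $\tau_i$. Do this independently for each $i$.
\end{proof}

In both proofs, the point is that there are essentially only $\exp(O(kL_k))$ elementary products, while \eqref{bern} and \eqref{Lk} give failure probabilities $\exp(-ck^2L_k)$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Retain each dyadic cube of $\TT^{dn}$ independently with probability $2^{-\sigma}$. For $m\ge1$, let $\ell(m)=\lfloor m\beta_0/d\rfloor\le m$. Let $A_{m,m}$ be the union of the sets $Q^n$ over all cubes $Q\subset\TT^d$ of generation $\ell(m)$. These sets decrease with $m$, and
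\[ 2^{-m\sigma}\le|A_{m,m}|=2^{-d(n-1)\ell(m)}\lesssim2^{-m\sigma}. \]
For $k>m$, let $A_{m,k}$ be the union of the retained cubes of generation $k$ inside $A_{m,k-1}$. Define the compact set
\[ Z=\bigcap_{k\ge1}\ \bigcup_{m\le k}\overline{A_{m,k}}. \]
Since the sets $A_{m,m}$ decrease, $Z$ contains $\bigcap_{k\ge m}\overline{A_{m,k}}$ for each $m$.

We have $\EE|A_{m,k}|\lesssim2^{-k\sigma}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $\sum_{m\le k}|A_{m,k}|\le k^32^{-k\sigma}$ for all large $k$. So $Z$ has upper Minkowski dimension at most $\alpha$.

Put $\Lambda_{m,k}(\tau)=2^{k\sigma}\tau(A_{m,k})$. Fix $m<k$ and a $k$-elementary product $\tau$, and condition on the generations before $k$. Then $\Lambda_{m,k}(\tau)$ has mean $\Lambda_{m,k-1}(\tau)$, and is a sum of independent terms in $[0,2^{k\sigma}L_k^{-n}]$. By \eqref{bern} with $\varepsilon=k^{-2}$ and \eqref{Lk},
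\begin{equation}\label{perc}
1+\Lambda_{m,k}(\tau)\ge(1-k^{-2})\big(1+\Lambda_{m,k-1}(\tau)\big)
\end{equation}
except with probability $2\exp(-k^2L_k/3)$. This inequality depends only on $m$ and on the cubes of generation $k$ charged by the factors of $\tau$. There are at most $k(2^{dk}+1)^{nL_k}=\exp(O(kL_k))$ choices of these. So almost surely, for all large $k$, \eqref{perc} holds for all $m<k$ and all $k$-elementary products. By Lemma \ref{convex} it then holds for all $k$-admissible products. Fix an outcome with this property and with the Minkowski bound above.

Let $E$ be Borel with $\hausdim(E)>\beta_0$, and let $\mu$ be a Frostman measure on $E$ as above. Choose $m>(2n)^n$ so large that for all $k>m$, the measure $\mu$ is $k$-admissible and \eqref{perc} is available. As $\mu$ is nonatomic, there are disjoint compact sets $E_1,\dots,E_n\subset E$ with $\mu(E_i\cap Q)\ge\mu(Q)/(2n)$ for every $Q$ of generation $\ell(m)$. Let $\tau=\mu|_{E_1}\times\dots\times\mu|_{E_n}$. By H\"older's inequality,
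\[ \Lambda_{m,m}(\tau)\ge(2n)^{-n}2^{m\sigma}\sum_Q\mu(Q)^n\ge(2n)^{-n}2^{m\sigma-d(n-1)\ell(m)}\ge(2n)^{-n}. \]
Since $\prod_{k>m}(1-k^{-2})=m/(m+1)$, iterating \eqref{perc} gives
\[ 1+\Lambda_{m,k}(\tau)\ge\frac m{m+1}\big(1+(2n)^{-n}\big)>1\qquad(k\ge m). \]
Thus $E_1\times\dots\times E_n$ meets every $A_{m,k}$, and by compactness it meets $Z$. So $E$ does not avoid $Z$.

Finally, if $\hausdim(Z)<\alpha$, Theorem \ref{main} would give an avoiding set of dimension greater than $\beta_0$. Hence the Hausdorff and Minkowski dimensions of $Z$ equal $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C1}]
Here $\sigma=d$. Write $x=(x',x_n)$. For each $k\ge3$, choose smooth real functions $\psi_R$, indexed by the cubes $R\subset\TT^{d(n-1)}$ of generation $k$, such that $\psi_R$ is supported in the concentric double of $R$, $|\nabla\psi_R|\lesssim2^k$, and $\sum_R\psi_R^2=1$. Let $g_R$ be independent standard Gaussian vectors in $\RR^d$, and put
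\[ \delta_k=k^{-3}2^{-k},\qquad f_k=\delta_k\sum_R\psi_Rg_R. \]
For every $x'$, the vector $f_k(x')$ is a centered Gaussian with covariance $\delta_k^2I$.

Let $\Omega$ be the event that $|g_R|\le k$ for all $k>K$ and all $R$ of generation $k$. For large $K$ it has positive probability. On $\Omega$ we have $\|f_k\|_{C^1}\lesssim k^{-2}$ for $k>K$. So for large $K$ the map
\[ f(x')=x_1+\dots+x_{n-1}+\sum_{k>K}f_k(x') \]
is $C^1$ on $\Omega$, with each $D_{x_i}f$ close to the identity.

Let $F(x)=x_n-f(x')$, and define $F_k$ in the same way with the series truncated after $f_k$. Let $\gamma_k$ be the density on $\TT^d$ of a centered Gaussian with covariance $(\sum_{j>k}\delta_j^2)I$, and note that $\sum_{j>k}\delta_j^2$ is comparable to $\delta_k^2$. For $t\in\TT^d$, put
\[ \Lambda_k(\tau,t)=\int\gamma_k(F_k(x)-t)\,d\tau(x). \]

Fix $k>K$, a point $t$ and a $k$-elementary product $\tau$, and condition on the generations before $k$ (but not on $\Omega$). Since Gaussian covariances add, $\Lambda_k(\tau,t)$ has mean $\Lambda_{k-1}(\tau,t)$. Split the integral into the contributions of the sets $R\times\TT^d$, with $R$ of generation $k$. In each, $x'$ takes at most one value, and $x_n$ takes at most one value in each cube of generation $k$. As $\delta_k\le2^{-k}$, each contribution is $O(\delta_k^{-d}L_k^{-n})$, which is $O(k^{-6}L_k^{-1})$ by \eqref{Lk}.

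The contribution of $R$ depends only on the $g_{R'}$ with $R'$ equal or adjacent to $R$. If we sort the cubes by their position modulo $4$ in each direction, the contributions within a class are therefore independent. Applying \eqref{bern} to each class, we find that
\begin{equation}\label{gauss}
|\Lambda_k(\tau,t)-\Lambda_{k-1}(\tau,t)|\le Ck^{-2}\big(1+\Lambda_{k-1}(\tau,t)\big)
\end{equation}
except with probability $O(\exp(-ck^2L_k))$.

There are $\exp(O(kL_k))$ pairs $(\tau,t)$ for which $t$ and the atoms of the factors of $\tau$ lie in the grid $2^{-(d+2)k}\ZZ^d$. Almost surely, \eqref{gauss} holds for all of these once $k$ is large. Fix such an outcome in $\Omega$. The integrands defining $\Lambda_k$ and $\Lambda_{k-1}$ are then $O(\delta_k^{-d-1})$-Lipschitz in $(x,t)$. Rounding down to the grid keeps each atom in its cube, and changes both integrals by $O(k^{3d+3}2^{-k})$. So after increasing $C$, \eqref{gauss} holds for all large $k$, all $t$, and all $k$-elementary products. By Lemma \ref{convex} it holds for all $k$-admissible products.

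Now let $E$ be Borel with $\hausdim(E)>\beta_0$, and let $\mu$ be a Frostman measure on $E$ as above. Choose disjoint compact sets $E_1,\dots,E_n\subset E$ of positive measure, and let $\tau=\mu|_{E_1}\times\dots\times\mu|_{E_n}$. Since $\sum k^{-2}<\infty$, \eqref{gauss} shows first that the continuous functions $\Lambda_k(\tau,\cdot)$ are uniformly bounded, and then that they converge uniformly. They also converge weakly to the image of $\tau$ under $F$. This nonzero measure therefore has a continuous density. So the compact set $F(E_1\times\dots\times E_n)$ has nonempty interior, and contains a rational point.
\end{proof}

\section{Arithmetic Avoiding Sets for Linear Patterns}

We first recall from \cite{Korner,Denson} why $2d/n$ is an upper bound. If $\fordim(E)>2d/n$, Lemma \ref{basic}(1) gives $n$ nonzero measures on $E$, with disjoint supports, whose convolution has summable Fourier coefficients. The sum of their supports then has nonempty interior. So $x_1+\dots+x_n$ is rational for some distinct $x_i\in E$, and clearing denominators gives an integer relation.

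To attain the bound, we give each variable its own set of prime denominators.

\begin{lemma}\label{primes}
There is $c>0$ such that for all large $Q$ there are finitely supported probability measures $\tau_1,\dots,\tau_n$ on $\TT^d$ with the following properties.
\begin{enumerate}
\item[(1)] $|\widehat{\tau_i}(\xi)|\lesssim_{d,n}Q^{-1}\log Q$ for $0<|\xi|\le Q^{3n}$.
\item[(2)] $|\sum m_ix_i|\ge cQ^{-n/d}$ whenever $x_i\in\supp\tau_i$, $m\in\ZZ^n$ and $0<|m|\le Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T(z_1,\dots,z_d)=(z_2,\dots,z_d,2z_1)$. Its characteristic polynomial $t^d-2$ is irreducible over $\QQ$. So for nonzero $z\in\QQ^d$,
\begin{equation}\label{det}
0<|\det(z,Tz,\dots,T^{d-1}z)|\lesssim_d|z|^d,
\end{equation}
and the same holds for the transpose $T^*$.

By the Chebotarev density theorem, the primes which split completely in the splitting field of $t^d-2$ have positive natural density. So there are $\gtrsim Q/\log Q$ primes $p\in(Q,2Q]$ for which $t_p^d\equiv2\pmod p$ has a solution $t_p$. Divide them into disjoint sets $\mathcal P_1,\dots,\mathcal P_n$, each of size $\gtrsim Q/\log Q$. Let $G_p\subset\TT^d$ be the group of order $p$ generated by $v_p=p^{-1}(1,t_p,\dots,t_p^{d-1})$. Since $Tv_p=t_pv_p$ in $\TT^d$, we have $TG_p\subset G_p$. Let $\tau_i$ be the average over $p\in\mathcal P_i$ of the uniform probability measure on $G_p\setminus\{0\}$.

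The annihilator $G_p^\perp\subset\ZZ^d$ is a $T^*$-invariant lattice of index $p$. The uniform measure on $G_p\setminus\{0\}$ has Fourier coefficient $1$ on this lattice, and $-1/(p-1)$ elsewhere. If $0\ne\xi\in G_p^\perp$, then $p$ divides the nonzero integer $\det(\xi,T^*\xi,\dots,(T^*)^{d-1}\xi)$. For $|\xi|\le Q^{3n}$, \eqref{det} shows that this happens for only $O_{d,n}(1)$ primes $p>Q$. This proves (1).

For (2), let $x_i\in G_{p_i}\setminus\{0\}$ with $p_i\in\mathcal P_i$. The primes $p_i$ are distinct, so the sum $G=G_{p_1}+\dots+G_{p_n}$ is direct. Some $m_i$ is nonzero modulo $p_i$, so $\sum m_ix_i$ is a nonzero element of $G$. The preimage of $G$ in $\RR^d$ is a $T$-invariant lattice in $\QQ^d$ of covolume $1/\#G\ge(2Q)^{-n}$. For a nonzero vector $z$ of this lattice, the determinant in \eqref{det} is at least the covolume in absolute value. Hence $|z|\gtrsim Q^{-n/d}$.
\end{proof}

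\begin{proof}[Proof of Theorem \ref{linear}]
By Theorem \ref{main} with $Z=\emptyset$ and $\alpha=0$, the set $E$ is Salem of dimension $\beta$ for a comeager family of pairs. Fix a nonzero $m\in\ZZ^n$, a point $b\in Y$, and disjoint closed balls $R_1,\dots,R_n$ with rational centers and radii. Let $\mathcal A$ be the family of compact sets $E$ such that $\sum m_ix_i\ne b$ whenever $x_i\in E\cap R_i$ for all $i$. It is stable, and there are only countably many such families. So it suffices to verify the hypothesis of Lemma \ref{criterion} for $\mathcal A$.

Fix a smooth probability density $\mu_0$ and $0\le\lambda<\beta$. Choose $b_1,\dots,b_n\in\TT^d$ with $\sum m_ib_i=b$. For large $Q$, take $\tau_i$ from Lemma \ref{primes}, and put
\[ r=\frac{cQ^{-n/d}}{2n|m|},\qquad g_i=\delta_{b_i}*\tau_i*\phi_r. \]
By Lemma \ref{primes}(2), $\sum m_ix_i\ne b$ whenever $x_i\in\supp g_i$ for all $i$. Since $\lambda<2d/n$, we have $Q^{-1}\log Q=o(r^{\lambda/2})$, and also $r^{-2}\le Q^{3n}$ for large $Q$. Lemma \ref{basic}(3), applied to the difference of $\delta_{b_i}*\tau_i$ and Lebesgue measure, shows that $\|g_i-1\|_{(\lambda)}\to0$ as $Q\to\infty$.

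Take a smooth nonnegative partition of unity $\psi_0,\dots,\psi_n$, independent of $Q$, with $\psi_i=1$ near $R_i$ for $1\le i\le n$. Set
\[ \mu=(\psi_0+\psi_1g_1+\dots+\psi_ng_n)\mu_0. \]
Then $\supp\mu\subset\supp\mu_0$. Also $R_i\cap\supp\mu\subset\supp g_i$, so $\supp\mu\in\mathcal A$. By Lemma \ref{basic}(1) with $\chi=\psi_i\mu_0$, we have $\|\mu-\mu_0\|_{(\lambda)}\to0$. Hence $\mu/\mu(\TT^d)$ satisfies \eqref{approx} for large $Q$.
\end{proof}

\section{Appendix: Justifying the Approximation Lemmas}

\begin{proof}[Proof of Lemma \ref{basic}]
Part (1) follows from $\widehat{\chi\mu}=\widehat\chi*\widehat\mu$, the rapid decay of $\widehat\chi$, and the inequality $1+|\xi|\le(1+|\zeta|)(1+|\xi-\zeta|)$.

For (2), let $\psi=t^{-d}\mathbf 1_{B(y,3t/2)}*\mathbf 1_{B(0,t/2)}$. Then $\mathbf 1_{B(y,t)}\le\psi\le\mathbf 1_{B(y,2t)}$. By Cauchy--Schwarz and Plancherel, $\sum|\widehat\psi(\xi)|\le3^{d/2}$. Thus $|\int\psi\,d(\mu-\mu')|\le3^d\|\mu-\mu'\|_{(0)}$.

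For (3), if $|\xi|\le r^{-2}$, then $r^{s/2}(1+|\xi|)^{s/2}\le(1+r|\xi|)^{d/2}$, and this factor is absorbed by the decay of $\widehat{\phi_r}$. If $|\xi|>r^{-2}$, then $r|\xi|\ge|\xi|^{1/2}$, so $|\widehat{\phi_r}(\xi)|\lesssim|\xi|^{-(d+1)/2}\le r|\xi|^{-d/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{criterion}]
Openness follows from stability. The norms $\|\cdot\|_{(\lambda)}$ increase with $\lambda$, so for density it suffices to approximate in the Hausdorff metric and in one arbitrary such norm.

Let $(E,\nu)\in\mathcal X_\beta$ and $\lambda<\beta$. Since $(1+|\xi|)^{\lambda/2}\widehat\nu(\xi)\to0$, we have $\|\nu*\phi_r-\nu\|_{(\lambda)}\to0$ as $r\to0$. Let $\tau$ be a probability measure with support exactly $E$, and put $\mu_0=((1-t)\nu+t\tau)*\phi_r$. Taking first $r$ and then $t>0$ small makes $(\supp\mu_0,\mu_0)$ as close to $(E,\nu)$ as we like. It remains to approximate this pair.

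Let $\mu$ be given by the hypothesis, and put $\mu'=\mu*\phi_h$. For small $h$, stability gives $\supp\mu'\in\mathcal A$. Since $\mu'$ is smooth, $(\supp\mu',\mu')\in\mathcal X_\beta$. Moreover,
\[ \|\mu'-\mu_0\|_{(\lambda)}\le\delta+\|\mu_0*\phi_h-\mu_0\|_{(\lambda)},\qquad\supp\mu'\subset N(\supp\mu_0,\delta+h). \]
Given $0<\varepsilon\le1/8$, cover $\supp\mu_0$ by finitely many balls $B(y,\varepsilon)$ centered on it. Each has positive $\mu_0$-measure. By Lemma \ref{basic}(2), $\supp\mu'$ meets every $B(y,2\varepsilon)$ once $\delta$ and $h$ are small. The two supports are then within Hausdorff distance $3\varepsilon$.
\end{proof}

\end{document}
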